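\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Hi}{\mathbb{H}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ve}{\varepsilon}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Hess}{\operatorname{Hess}}

\begin{document}

\title{Curvature homogeneous hypersurfaces\\
in $\Sp^4$ and $\Hi^4$: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A homogeneous space has the same curvature at all of its points, and one
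may wonder how much of the homogeneity can be recovered from this fact
alone. One says that a Riemannian manifold is {\it curvature homogeneous}
when any two of its tangent spaces are related by a linear isometry that
matches their curvature tensors. The notion goes back to I.~Singer
\cite{Si}. It is strictly weaker than local homogeneity, as shown by the
examples of K.~Sekigawa and H.~Takagi \cite{Se,Ta} and, among compact
manifolds, by those of Ferus, Karcher and M\"unzner \cite{FKM}.

For hypersurfaces of the simply connected space form $\Q^{n+1}_c$ of
curvature $c$, K.~Tsukada \cite{Ts} reduced the condition to three
alternatives: constant principal curvatures, constant sectional curvature
$c$, or constant scalar curvature with a shape operator of rank two. He
classified the hypersurfaces of the third kind except in
$\Q^4_1=\Sp^4$ and $\Q^4_{-1}=\Hi^4$. Each of these two spaces contains
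a complete example $f_c$. For $c=1$ it is the unit normal bundle of the
Veronese surface, and for $c=-1$ that of a flat torus in de Sitter space;
see Example~\ref{ex}.

The two missing cases were settled by R.~Bryant, L.~Florit and W.~Ziller
\cite[Theorem~1]{BFZ}, and their result has since entered the
classification of hypersurfaces with constant Ricci eigenvalues
\cite{GZ}. Its proof depends on computer algebra, the decisive step being
a Gr\"obner basis with 39 elements for an ideal generated by 15
polynomials. Here we give a short proof that can be checked by hand.
By a {\it symmetry} of a hypersurface we mean an ambient isometry that
carries some open piece of it onto another.

\begin{theorem}\label{main}
For $c=\pm1$, denote by $\mathcal M$ the class of immersed hypersurfaces
of $\Q^4_c$ with rank two and constant scalar curvature. Besides $f_c$,
this class contains pairwise non-congruent hypersurfaces $h_\ve$, where
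$0<\ve\le1/3$ if $c=1$ and $0\le\ve\le1/3$ if $c=-1$, and the following
hold.
\begin{enumerate}
\item[(a)] The hypersurface $\hat f_c:=h_{1/3}$ has a circle of
symmetries. For $\ve<1/3$, $h_\ve$ has only finitely many symmetries.
\item[(b)] Every connected member of $\mathcal M$ is, up to a covering,
an open part of a hypersurface $h$ equal to $f_c$ or to some $h_\ve$.
That is, its lift to the universal cover is $\Phi\circ h\circ\phi$, where
$\phi$ is a local isometry into the domain of $h$ and $\Phi$ is an
isometry of $\Q^4_c$.
\item[(c)] Up to coverings and congruence, $f_c$ is the only complete
connected member of $\mathcal M$.
\end{enumerate}
\end{theorem}

This is slightly more than is proved in \cite{BFZ}, where for $c=1$ part
(b) carries the hypothesis that no leaf of relative nullity consists of
minimal points.

As in \cite{BFZ}, we use the Gauss parametrization to replace the
hypersurface by its polar surface, which has constant curvature $K$, and
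we differentiate the structure equations until a compatibility condition
appears. The simplification comes from using the two {\it null} normal
directions of the surface, which are complex if $c=1$. In such a frame
the equations are polynomial, do not depend on $c$, and remain valid at
minimal points. A $2\times2$ determinant then shows that $K=1/9$ unless
the hypersurface is $f_c$. When $K=1/9$, the equations say that a certain
traceless quadratic form on $\R^3$ is constant up to scale, and this form
determines the surface.

No existence theorem is needed, because the surfaces can be written down.
Given nonzero reals with $\lambda_1+\lambda_2+\lambda_3=0$, set
$a_1=(\lambda_2-\lambda_3)/\lambda_1$, define $a_2,a_3$ by cyclic
permutation, and let
\begin{equation}\label{delta}
\Delta(x)=\lambda_2\lambda_3x_1^2+\lambda_3\lambda_1x_2^2
+\lambda_1\lambda_2x_3^2 .
\end{equation}
On the part of the unit sphere $\Sp^2\subset\R^3$ where $c\Delta>0$,
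consider the map
\begin{equation}\label{g}
g(x)=\begin{pmatrix}y_1\\y_2\\y_3\\y_4\\y_5\end{pmatrix}=
\begin{pmatrix}
x_1(a_1x_1^2+3x_2^2-3x_3^2)\\
x_2(a_2x_2^2+3x_3^2-3x_1^2)\\
x_3(a_3x_3^2+3x_1^2-3x_2^2)\\
6x_1x_2x_3\\
2(c\Delta)^{3/2}/|\lambda_1\lambda_2\lambda_3|
\end{pmatrix}.
\end{equation}
Then $h_\ve$ is the unit normal bundle of $g$ for
$\lambda=(1-\ve,-1-\ve,2\ve)$, and $h_0$ is a limit of these. In
particular the polar surfaces are algebraic, a question left open in
\cite{BFZ}. Formula \eqref{g} was modeled on the rotationally symmetric
surface found there, which it contains as the case $\ve=1/3$, and the
quadratic form was suggested by the first integral in
\cite[Section~5]{BFZ}.

In Section~\ref{pre} we pass to the polar surface and introduce its null
frame, whose structure equations are derived in Section~\ref{struc}.
Section~\ref{compt} finds the possible values of $K$ and the quadratic
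form. We verify \eqref{g} in Section~\ref{es}, and complete the proof of
Theorem~\ref{main} in Section~\ref{glob}.

\section{Preliminaries}\label{pre}

Let $\E^5$ be $\R^5$ with the inner product
$\la y,y\ra=y_1^2+\dots+y_4^2+cy_5^2$. We realize $\Q^4_c$ as the quadric
$\la y,y\ra=c$, with $y_5>0$ if $c=-1$, and write $\Sp^4_c$ for the
quadric $\la y,y\ra=1$. For a spacelike immersion $g:V^2\to\Sp^4_c$ we
denote by $\alpha$ its second fundamental form, by $A_\xi$ its shape
operators and by $K$ its Gaussian curvature.

\subsection{The Gauss parametrization}

We recall the construction from \cite{DG}, and the way it is applied in
\cite{BFZ}. The {\it unit normal bundle} of $g$ is
$$
\Lambda=\{(x,w)\in V\times\Q^4_c:\ w\perp g(x),\ w\perp g_*T_xV\},
$$
together with the map $\psi:\Lambda\to\Q^4_c$, $\psi(x,w)=w$. Along a
curve in $\Lambda$ we have $w'=-g_*A_wx'+\nabla^\perp_{x'}w$. Hence
$\psi$ is an immersion exactly where $A_w$ is invertible. At such points
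$g(x)$ is a unit normal of $\psi$, the principal curvatures are $0$ and
the eigenvalues of $A_w^{-1}$, and so the scalar curvature is
$6c+2/\det A_w$.

Call $g$ {\it admissible} if there is a constant $k\ne0$ such that
\begin{equation}\label{adm}
\det A_\xi=-k\la\xi,\xi\ra\quad\text{for every normal vector }\xi.
\end{equation}
By the Gauss equation, $K-1$ is the trace of the quadratic form
$\xi\mapsto\det A_\xi$. Thus \eqref{adm} implies
$$K=1-2k.$$

\begin{proposition}\label{gp}
The unit normal bundle of an admissible surface belongs to $\mathcal M$.
Conversely, let $f:M^3\to\Q^4_c$ be in $\mathcal M$, with unit normal
$N$. Then locally $N=g\circ\pi$, where $\pi$ is a submersion onto a
surface and $g$, the {\rm polar surface} of $f$, is admissible. The
constant $k$ depends only on the scalar curvature of $f$.
\end{proposition}

\begin{proof}
The first claim is clear from the above. For the second, $N$ has constant
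rank two, so locally it factors as $g\circ\pi$ with $g$ a spacelike
immersion. Since $f$ is orthogonal to $N$ and $\d N$, the map
$\phi=(\pi,f)$ takes values in $\Lambda$, and $f=\psi\circ\phi$. As $f$
is an immersion, $\phi$ is a local diffeomorphism. Therefore $\det A_w$
equals a fixed nonzero constant on an arc of each fiber of $\Lambda$. By
homogeneity \eqref{adm} holds on an open cone of each normal plane, and
hence on the whole plane.
\end{proof}

\subsection{The net of an admissible surface}

From now on tangent and normal spaces are complexified, and all tensors,
including the inner product, are extended complex multilinearly.

\begin{lemma}\label{net}
A spacelike surface $g$ of constant curvature $K=1-2k\neq1$ is admissible
if and only if each tangent plane has a basis $X_1,X_2$ such that
\begin{equation}\label{conj}
\alpha(X_1,X_2)=0,\qquad \alpha(X_1,X_1)\text{ and }\alpha(X_2,X_2)
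\text{ are null}.
\end{equation}
In this case there are, locally, null normal fields $n_1,n_2$ with
$\la n_1,n_2\ra=-1/(2k)$, and $1$-forms $\theta_1,\theta_2$ with
$\theta_1\wedge\theta_2$ equal to the area form up to sign, such that
\begin{equation}\label{alpha}
\la\alpha,n_i\ra=\theta_i^2,\qquad\text{that is,}\qquad
\alpha=-2k(\theta_1^2\,n_2+\theta_2^2\,n_1).
\end{equation}
The lines $\CC X_1,\CC X_2$ are the kernels of these two forms.
\end{lemma}

\begin{proof}
Assume \eqref{conj} and put $\xi_i=\alpha(X_i,X_i)$. Since $K\ne1$, the
Gauss equation gives $\la\xi_1,\xi_2\ra\ne0$. Moreover $A_{\xi_i}X_i=0$.
So the quadratic form $\det A_\xi$ vanishes on both null lines of the
normal plane, and is a multiple of $\la\xi,\xi\ra$. Its trace shows that
the factor is $-k$.

Conversely, assume \eqref{adm} and choose null fields with
$\la n_1,n_2\ra=-1/(2k)$. Since $\det A_{n_i}=0$, at each point
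$\la\alpha,n_i\ra$ is the square of a covector $\theta_i$. For an
orthonormal basis $v_1,v_2$ we get
$$\big(\theta_1\wedge\theta_2(v_1,v_2)\big)^2=\det A_{n_1+n_2}=1.$$
In particular the $\theta_i$ never vanish, so they can be chosen smooth.
By \eqref{alpha} their dual basis satisfies \eqref{conj}, and
$\alpha(X,X)$ is null only if $\theta_1(X)\theta_2(X)=0$.
\end{proof}

We call the unordered pair of line fields $\CC X_1,\CC X_2$ the {\it net}
of $g$. Like the null normal lines, they are real if $c=-1$, and non-real
and complex conjugate if $c=1$.

\begin{example}\label{ex}
For $c=1$, identify $\E^5$ with the traceless symmetric $3\times3$
matrices. The Veronese surface $g(x)=\sqrt{3/2}\,(xx^t-I/3)$,
$x\in\Sp^2$, has $K=1/3$ and
$$\alpha(v,v)=\sqrt{3/2}\,\big(2vv^t+(v\cdot v)(xx^t-I)\big).$$
It is minimal, and $\alpha(v,v)$ is null when $v\cdot v=0$. So it is
admissible, and its net consists of the isotropic lines. Its unit normal
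bundle is the compact hypersurface $f_1$.

For $c=-1$, the torus $g(u,v)=(\cos u,\sin u,\cos v,\sin v,1)$ has metric
$\d u^2+\d v^2$. Here $g_{uv}=0$, while $g_{uu}+g$ and $g_{vv}+g$ are
null. So it is admissible, with the coordinate directions as its net. Its
unit normal bundle is
$$
f_{-1}=\tfrac1{\sqrt2}\,
(e^r\cos u,\ e^r\sin u,\ e^{-r}\cos v,\ e^{-r}\sin v,\ 2\cosh r),
$$
whose metric $\d r^2+\frac12(e^{2r}\d u^2+e^{-2r}\d v^2)$ is complete.
\end{example}

\section{The structure equations in a null frame}\label{struc}

Let $g$ be admissible, and work on a connected open set where
\eqref{alpha} holds. Define vector fields $e_i$ by
$\theta_i=\la e_i,\cdot\,\ra$, and put
$$
E=\la e_1,e_1\ra,\quad F=\la e_1,e_2\ra,\quad G=\la e_2,e_2\ra,\quad
\Omega=\theta_1\wedge\theta_2.
$$
Then $EG-F^2=1$, and the frame dual to $\theta_1,\theta_2$ is
$$X_1=Ge_1-Fe_2,\qquad X_2=Ee_2-Fe_1.$$
Since $e_1\wedge e_2$ is parallel and $\la n_1,n_2\ra$ is constant, there
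are $1$-forms $\rho,\omega_1,\omega_2,\mu$ with
\begin{equation}\label{frame}
\begin{aligned}
\nabla e_1&=\rho\,e_1+\omega_1e_2, &\qquad
\d n_1&=\mu\,n_1-\theta_1e_1,\\
\nabla e_2&=-\rho\,e_2+\omega_2e_1, &
\d n_2&=-\mu\,n_2-\theta_2e_2.
\end{aligned}
\end{equation}
Every formula has a {\it mirror image}, obtained by exchanging the
indices $1$ and $2$. This exchanges $E$ and $G$ and changes the signs of
$\rho$, $\mu$ and $\Omega$.

As a map into $\E^5\otimes\CC$, $e_1$ satisfies
$\d e_1=\nabla e_1-\theta_1g-2k(E\theta_1n_2+F\theta_2n_1)$. Hence
$$
0=\d(\d n_1)=(\d\mu-2kF\Omega)\,n_1
+\big((\mu-\rho)\wedge\theta_1-\d\theta_1\big)e_1
+(\theta_1\wedge\omega_1)\,e_2 .
$$
The last coefficient and its mirror image give $\omega_1=p\,\theta_1$ and
$\omega_2=q\,\theta_2$ for certain functions $p,q$. Since $\nabla$ is
torsion free,
\begin{equation}\label{dtheta}
\d\theta_1=\rho\wedge\theta_1+p\,\Omega,\qquad
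\d\theta_2=-\rho\wedge\theta_2-q\,\Omega .
\end{equation}
The other two coefficients and their mirror images now give
\begin{equation}\label{mu}
\mu=2\rho+q\,\theta_1-p\,\theta_2,\qquad \d\mu=2kF\,\Omega .
\end{equation}

\begin{lemma}\label{rig}
Two admissible immersions $g,g'$ of a connected surface into $\Sp^4_c$
with the same metric and the same net differ by a unique linear isometry
of $\E^5$.
\end{lemma}

\begin{proof}
Locally $\theta_i'=r_i\theta_i$ with $(r_1r_2)^2=1$. Replacing $n_i'$ by
$r_i^{-2}n_i'$, we may assume $\theta_i'=\theta_i$, and then $\mu'=\mu$
by \eqref{mu}. The frames $(g,e_1,e_2,n_1,n_2)$ of the two immersions now
have the same inner products and solve the same linear differential
system. So they differ by a constant complex linear isometry $\Phi$, and
$g'=\Phi\circ g$. Since $g$ and its first two derivatives span $\E^5$ at
each point, $\Phi$ is real and unique. By uniqueness it is the same over
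the whole surface.
\end{proof}

To keep $\rho$ out of the formulas, assign the {\it weights}
$2,1,0,-1,-2$ to $E,p,F,q,G$, respectively, and let weights add under
products. For a function $u$ of weight $m$ define $D_1u$ and $D_2u$, of
weights $m-1$ and $m+1$, by
\begin{equation}\label{D}
\d u-mu\rho=(D_1u)\,\theta_1+(D_2u)\,\theta_2 .
\end{equation}
Both operators obey the Leibniz rule.

Since the curvature is $K$, we have
$\d^\nabla\nabla e_1=-K\Omega\,X_2=K\Omega\,(Fe_1-Ee_2)$. On the other
hand, \eqref{frame} and \eqref{dtheta} give
$\d^\nabla\nabla e_1=(\d\rho-pq\,\Omega)e_1+(p^2-D_2p)\,\Omega\,e_2$.
Therefore
$$\d\rho=(pq+KF)\,\Omega,\qquad D_2p=p^2+KE .$$
Next, $\d(q\theta_1-p\theta_2)=(2pq-D_1p-D_2q)\,\Omega$, so \eqref{mu}
yields
$$D_1p+D_2q=4pq+2(K-k)F.$$
Set $t=(D_1p-D_2q)/2$, a function of weight $0$ whose mirror image is
$-t$. Reading the derivatives of $E,F,G$ from \eqref{frame}, we arrive at
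the system
\begin{equation}\label{sys}
\begin{aligned}
D_1E&=2pF, & D_2E&=0,\\
D_1F&=pG, & D_2F&=qE,\\
D_1G&=0, & D_2G&=2qF,\\
D_1p&=2pq+(K-k)F+t,\quad & D_2p&=p^2+KE,\\
D_1q&=q^2+KG, & D_2q&=2pq+(K-k)F-t.
\end{aligned}
\end{equation}
Finally, the exterior derivative of \eqref{D} is the commutation rule
\begin{equation}\label{comm}
D_1D_2u-D_2D_1u=q\,D_2u-p\,D_1u-m(pq+KF)\,u .
\end{equation}

\begin{remark}
The use of real or complex conjugate directions on the polar surface
comes from the Sbrana--Cartan theory of deformable hypersurfaces; see
\cite{DFT}. The relations $\omega_i\wedge\theta_i=0$ say that our
conjugate net is also geodesic. In $\R^3$, this is the property that
defines the classical Voss surfaces; see e.g.\ \cite{Ma}.
\end{remark}

\section{The compatibility condition}\label{compt}

In this section we apply \eqref{comm} twice and draw the consequences.
Set $\nu=4K-k=4-9k$ and
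$$
U=pF-qE,\qquad W=qF-pG,\qquad S=-pW-qU=p^2G-2pqF+q^2E .
$$
The functions $U$ and $W$ are mirror images of each other, and
$EG-F^2=1$ gives
\begin{equation}\label{inv}
p=-FU-EW,\qquad q=-GU-FW .
\end{equation}
For $u=p$, the rule \eqref{comm} and the system \eqref{sys} give
\begin{align*}
D_2t&=3p\,D_1p-2p\,D_2q-3q\,D_2p+p^2q+3KpF-(K-k)qE\\
&=5pt+\nu U .
\end{align*}
Together with its mirror image and the second line of \eqref{sys}, this
says that
\begin{equation}\label{dt}
\begin{aligned}
\d t&=(5qt-\nu W)\,\theta_1+(5pt+\nu U)\,\theta_2,\\
\d F&=(qF-W)\,\theta_1+(pF-U)\,\theta_2 .
\end{aligned}
\end{equation}
For $u=t$, the rule \eqref{comm} then reads
$$5t\,(D_1p-D_2q)+6\,(p\,D_1t-q\,D_2t)+\nu\,(D_1U+D_2W)=0 .$$
The first two parentheses equal $2t$ and $\nu S$. The third equals
$-2(K+kF^2)$, because $D_1U=-K-kF^2+tF+p^2G-q^2E$ by \eqref{sys}. We
obtain
\begin{equation}\label{R}
5t^2=\nu\,(K+kF^2-3S),
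\end{equation}
the counterpart in our frame of the equation $R_0=0$ of
\cite[Section~4]{BFZ}. The next lemma replaces the Gr\"obner basis
computation made there.

\begin{lemma}\label{const}
If $\nu\ne0$, then $F$ is constant.
\end{lemma}

\begin{proof}
By \eqref{R} we can define a function $T$ in two ways:
\begin{equation}\label{T}
T=K+5t^2/\nu=2K+kF^2-3S .
\end{equation}
From \eqref{sys} and \eqref{inv},
$$D_1S=-2W\,D_1p-2U\,D_1q+2pqW=2q(S+K)+2(kF-t)W .$$
Applying $D_1$ to both expressions in \eqref{T} we thus get
$$10q(T-K)-10tW=q(2T-10K)+(6t-8kF)W.$$
This equation and its mirror image simplify to
\begin{equation}\label{lin}
qT=(2t-kF)\,W,\qquad pT=-(2t+kF)\,U .
\end{equation}

Suppose that $F$ is not constant, and restrict to an open set on which
$\d F$, $F$ and $5k^2F^2+4\nu K$ have no zeros. We claim that $U$ and $W$
have no zeros there either. If $W=0$ at a point, then $q\ne0$ because
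$\d F=(qF-W)\theta_1+qE\theta_2$, and so $U\ne0$ by \eqref{inv}. Now
\eqref{lin} gives $T=0$ and $2t=-kF$, whence
$0=4\nu T=5k^2F^2+4\nu K$, which was excluded. The case $U=0$ is the
mirror image.

By \eqref{inv}, the equations \eqref{lin} are the linear system
$$
\begin{pmatrix}TG&(T-k)F+2t\\ (T-k)F-2t&TE\end{pmatrix}
\begin{pmatrix}U\\W\end{pmatrix}=0 .
$$
So its determinant $P=T^2+4t^2+k(2T-k)F^2$ vanishes. With
$T=K+5t^2/\nu$, this is a polynomial in $F$ and $t$, of degree four in
$t$ and with leading coefficient $25/\nu^2$.

On the other hand, $\d F$ and $\d t$ are linearly independent. Indeed,
\eqref{lin} gives $TS=2kF\,UW\ne0$, and then by \eqref{dt}, \eqref{lin}
and \eqref{T},
\begin{align*}
T\,\d F\wedge\d t
&=T\big(\nu F(qU+pW)+5t(qU-pW)-2\nu UW\big)\,\Omega\\
&=(-2\nu kF^2+20t^2-2\nu T)\,UW\,\Omega=-6\nu S\,UW\,\Omega\neq0 .
\end{align*}
Hence any polynomial identity between $F$ and $t$ may be differentiated
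with respect to $t$. Doing so four times with $P=0$ gives a
contradiction.
\end{proof}

\begin{proposition}\label{tri}
For an admissible surface, one of the following holds:
\begin{enumerate}
\item[(i)] $c=-1$, $K=0$, and the net is a pair of orthogonal parallel
line fields;
\item[(ii)] $c=1$, $K=1/3$, and the net is the pair of isotropic line
fields;
\item[(iii)] $K=1/9$ and $t=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $\nu=0$, then $K=1/9$, and $t=0$ by \eqref{R}. Otherwise $F$ and
$EG=1+F^2$ are constant, and $pG=qE=0$. Note that $\CC e_1,\CC e_2$ are
the lines orthogonal to those of the net, so they too are real if $c=-1$
and complex conjugate if $c=1$.

If $EG\neq0$, then $p=q=0$, so these lines are parallel. By \eqref{sys}
we have $KE=0$ and $(K-k)F=0$, that is, $K=0$ and $F=0$. A nonzero
tangent vector is never orthogonal to its conjugate, so $c=-1$.

If $EG=0$, then at each point one of the lines is isotropic, hence not
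real. So $c=1$ and both are isotropic: $E=G=0$ and $F\ne0$. Now
\eqref{sys} gives first $p=q=0$ and then $K=k$, that is, $K=1/3$.
\end{proof}

\subsection{The case \texorpdfstring{$K=1/9$}{K=1/9}}

Let $B$ be a symmetric bilinear form on $\R^3$, possibly complex valued.
For $x\in\Sp^2$, let $\Delta(x)$ be the determinant of its restriction to
$x^\perp$. If $B=\diag(\lambda_1,\lambda_2,\lambda_3)$, this is
\eqref{delta}. Where $\Delta\ne0$, the equation
$$B(x\times v,x\times v)=0,\qquad v\in x^\perp\otimes\CC,$$
defines two tangent lines, which we call the {\it net of $B$}. They are
the lines orthogonal to the null lines of $B|_{x^\perp}$. For real $B$
they are real exactly where $\Delta<0$.

\begin{lemma}\label{uniq}
Two forms $B,B'$ with the same net on an open set are proportional.
\end{lemma}

\begin{proof}
For each $x$ in the open set, the restrictions of $B$ and $B'$ to
$x^\perp$ are proportional. Fix one such point $x_0$ and choose $r$ so
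that $C=B'-rB$ vanishes on $x_0^\perp$. For generic $x$ near $x_0$, the
vector $x\times x_0\in x^\perp$ is null for $C$ but not for $B$. As
$C|_{x^\perp}$ is a multiple of $B|_{x^\perp}$, it is zero. These planes
$x^\perp$ cover an open subset of $\R^3$, so $C=0$.
\end{proof}

\begin{proposition}\label{conic}
Let $g$ be an admissible immersion of a connected open subset of $\Sp^2$
that induces $9$ times the round metric. Then the net of $g$ is the net
of a real traceless form $B$, and $c\Delta>0$ on the domain of $g$.
\end{proposition}

\begin{proof}
Regard tangent vectors as vectors of $\CC^3$ through the isometric
embedding $x\mapsto3x$, and put $e_0=-x/3$. Then $e_0\cdot e_0=K$ and, in
$\CC^3$,
\begin{gather*}
\d e_1=\rho\,e_1+\theta_1(pe_2+e_0),\qquad
\d e_2=-\rho\,e_2+\theta_2(qe_1+e_0),\\
\d e_0=-K(\theta_1X_1+\theta_2X_2).
\end{gather*}
At each point let $B$ be the form on $\CC^3$ whose matrix in the basis
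$e_1,e_2,e_0$ is
$$
(B_{ij})=\begin{pmatrix}0&1&-p\\1&0&-q\\-p&-q&2KF\end{pmatrix}.
$$
Its null lines in $x^\perp$ are $\CC e_1$ and $\CC e_2$, so its net at
that point is the net of $g$. Its trace is
$B(e_1,X_1)+B(e_2,X_2)+B(e_0,e_0)/K=-F-F+2F=0$.

Put $\tau=q\theta_1+p\theta_2$. Since $t=0$ and $K-k=-3K$, we have
$D_1p=2pq-3KF$. From
$(\d B)_{ij}=\d(B_{ij})-B(\d e_i,e_j)-B(e_i,\d e_j)$ we find
$(\d B)_{11}=0$, $(\d B)_{12}=\tau$, and
\begin{align*}
(\d B)_{10}&=(pq-3KF-D_1p)\,\theta_1+(KE-D_2p)\,\theta_2=-p\,\tau,\\
(\d B)_{00}&=2K(\d F+W\theta_1+U\theta_2)=2KF\,\tau .
\end{align*}
With the mirror images, this says that $\d B=\tau B$. So the line
$\CC B$ does not depend on the point. The net of $g$ is invariant under
conjugation, hence so is this line by Lemma~\ref{uniq}, and it has a real
generator. Finally, $c\Delta>0$ because the net is real exactly when
$c=-1$.
\end{proof}

Multiplying $B$ by a real number, we can make its middle eigenvalue
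nonnegative and the difference of the extreme ones equal to $2$. Thus, up
to scale and the action of $O(3)$, $B$ is exactly one of the forms
$$B_\ve=\diag(1-\ve,\,-1-\ve,\,2\ve),\qquad 0\le\ve\le1/3 .$$
For $\ve>0$ the set $\{c\Delta>0\}\subset\Sp^2$ is a pair of antipodal
discs if $c=1$ and an annulus if $c=-1$. For $\ve=0$ we have
$\Delta=-x_3^2$, so it is empty if $c=1$ and a pair of hemispheres if
$c=-1$. We fix a component $V_\ve$ of this set, with $V_0=\{x_3>0\}$. The
choice is immaterial, since $x\mapsto-x$ preserves $B_\ve$.

\section{Construction of the solutions}\label{es}

We now show that every one of these forms occurs.

\begin{proposition}\label{exist}
For each $\ve$ as in Theorem~\ref{main} there is a real analytic
admissible immersion $g_\ve:V_\ve\to\Sp^4_c$ that induces $9$ times the
round metric and whose net is the net of $B_\ve$. For $\ve>0$ it is given
by \eqref{g}.
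\end{proposition}

\begin{proof}
Let $\ve>0$, and regard \eqref{g} as a map, homogeneous of degree three,
on the cone over $V_\ve$. It does not change when $B=B_\ve$ is rescaled,
so we may assume $\lambda_1\lambda_2\lambda_3=1/4$. Put
$b_i=1/\lambda_i$ and $L=4\Delta=\sum b_ix_i^2$. Then $y_5=(cL)^{3/2}$,
and $\sum\lambda_i=0$ gives
\begin{equation}\label{ab}
b_1^2b_2=-2-2a_1,\quad b_1^2b_3=-2+2a_1,\quad b_1^3=1-a_1^2,\quad
b_1b_2b_3=4 .
\end{equation}
A cyclic permutation of the indices of $x$ and $\lambda$ only permutes
$y_1,y_2,y_3$, so each identity below implies its cyclic permutations.

\medskip
\noindent{\it The metric.} We have
\begin{align*}
\tfrac13\partial_1g&=\big(a_1x_1^2+x_2^2-x_3^2,\ -2x_1x_2,\ 2x_1x_3,\
2x_2x_3,\ cb_1x_1\sqrt{cL}\,\big),\\
\tfrac13\partial_2g&=\big(2x_1x_2,\ a_2x_2^2+x_3^2-x_1^2,\ -2x_2x_3,\
2x_1x_3,\ cb_2x_2\sqrt{cL}\,\big).
\end{align*}
Hence, by \eqref{ab},
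\begin{align*}
\tfrac19\la\partial_1g,\partial_1g\ra
&=(a_1x_1^2+x_2^2-x_3^2)^2+4\sum_{i<j}x_i^2x_j^2+b_1^2x_1^2L=|x|^4,\\
\tfrac19\la\partial_1g,\partial_2g\ra
&=x_1x_2\big((2+2a_1)x_1^2+(2-2a_2)x_2^2-4x_3^2+b_1b_2L\big)=0 .
\end{align*}
Together with Euler's identity $\d g(x)=3g$, this shows that
\begin{equation}\label{conf}
\la\d g,\d g\ra=9\,(x\cdot x)^2\,\d x\cdot\d x,\qquad
\la g,g\ra=(x\cdot x)^3 .
\end{equation}
So $g$ immerses $V_\ve$ into $\Sp^4_c$ with the required metric.
Differentiating twice along great circles we get
$$\alpha(v,w)=\Hess g(v,w)+6(v\cdot w)\,g,\qquad v,w\in x^\perp,$$
where $\Hess$ is the Hessian of $\R^3$. By Lemma~\ref{net}, it remains to
check that the net of $B$ satisfies \eqref{conj}.

\medskip
\noindent{\it The mixed term vanishes.} Let $v_1,v_2$ be an orthonormal
basis of $x^\perp$ in which $B|_{x^\perp}=\diag(\beta_1,\beta_2)$. The
net is spanned by $\sqrt{\beta_1}\,v_1\pm\sqrt{-\beta_2}\,v_2$, and the
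value of $\alpha$ on this pair is $\sum_j\beta_j\alpha(v_j,v_j)$.
Contract $B$ with $\Hess g$ in the basis $v_1,v_2,x$, using
$\Hess g(x,\cdot)=2\,\d g$ and $B(x,x)=-\beta_1-\beta_2$. The result is
$$
\sum_j\beta_j\,\alpha(v_j,v_j)
=\sum_i\lambda_i\,\partial_i^2g-4\sum_i\lambda_ix_i\,\partial_ig .
$$
The two terms on the right cancel on $\Sp^2$. Indeed, for the components
$y_1$, $y_4$ and $y_5$ both are equal to $12(\lambda_2-\lambda_3)x_1$,
$0$ and $12c\sqrt{cL}$, respectively.

\medskip
\noindent{\it The diagonal terms are null.} Let $v$ span a line of the
net at $x$, and put $\kappa=v\cdot v$. Extend $g$ holomorphically to a
neighborhood of $x$ in $\CC^3$, where \eqref{conf} still holds. By
Lagrange's identity, the Gram determinant of $x,v$ for the quadratic form
\eqref{delta} is $\det B\cdot B(x\times v,x\times v)=0$. So on the plane
spanned by $x$ and $v$ the function $c\Delta$ is the square of a linear
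form, and $g$ is a homogeneous cubic polynomial there.

Let $\sigma$ be the curve in this plane with $\sigma''=-\kappa\sigma$,
$\sigma(0)=x$, $\sigma'(0)=v$. Put $\gamma=g\circ\sigma$ and
$n=\gamma''+9\kappa\gamma$, so that $n(0)=\alpha(v,v)$. A product of
three solutions of $u''=-\kappa u$ is annihilated by
$(\partial^2+\kappa)(\partial^2+9\kappa)$, and therefore
$n''=-\kappa n$. By \eqref{conf}, $\la\gamma,\gamma\ra=1$ and
$\la\gamma',\gamma'\ra=9\kappa$. It follows that
$\la n,\gamma\ra=\la n,\gamma'\ra=0$, and then $\la n',\gamma\ra=0$.
Differentiating the last two identities,
$$\la n,n\ra=\la n,\gamma''\ra=-\la n',\gamma'\ra=\la n'',\gamma\ra=0 .$$
This proves the proposition for $\ve>0$.

\medskip
\noindent{\it The case $\ve=0$, $c=-1$.} For $x_3>0$ and small $\ve>0$,
formula \eqref{g} gives $\ve y_3=x_3^3+3\ve x_3(x_1^2-x_2^2)$ and
$$
\ve y_5=\frac{\big(x_3^2+2\ve(x_1^2-x_2^2)
+\ve^2(2x_1^2+2x_2^2-x_3^2)\big)^{3/2}}{1-\ve^2}
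=\ve y_3-\frac{\ve^2}2z+O(\ve^3),
$$
where
\begin{equation}\label{z}
z=x_3^3-6x_3(x_1^2+x_2^2)-3(x_1^2-x_2^2)^2/x_3 .
\end{equation}
Compose $g_\ve$ with the Lorentz transformation that multiplies
$y_3+y_5$ by $\ve/2$ and $y_3-y_5$ by $2/\ve$. The resulting family
extends analytically in $(\ve,x)$ to $\ve=0$. The limit $g_0$ has
$y_1,y_2,y_4$ as in \eqref{g}, with $a_1=-1$ and $a_2=1$, and
$$y_3+y_5=x_3^3,\qquad y_3-y_5=z .$$
By continuity it satisfies \eqref{conf}, and the net of $B_0$ satisfies
\eqref{conj}.
\end{proof}

We define $h_\ve:\Lambda_\ve\to\Q^4_c$ as the unit normal bundle of
$g_\ve$. It is connected, and it belongs to $\mathcal M$ by
Proposition~\ref{gp}.

\section{Symmetries, uniqueness and completeness}\label{glob}

In this section we prove Theorem~\ref{main}. We will use the following
observation. Let $\Sigma$ be a round sphere or the Euclidean plane. If
two submersions from a connected manifold to $\Sigma$ pull back the
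metric to the same tensor, then they differ by a unique isometry of
$\Sigma$. Indeed, they have the same kernel, so near each point they
differ by a local isometry, and this extends uniquely to $\Sigma$.

\begin{proof}[Proof of (a) and of non-congruence]
Suppose that an isometry $\Phi$ carries an open piece of $h_\ve$ onto one
of $h_{\ve'}$. Then it matches their unit normals up to sign. By the
observation, there is $R\in O(3)$ such that
$$\pm\,\Phi\circ g_\ve=g_{\ve'}\circ R$$
on an open set. So $R$ takes the net of $B_\ve$ to that of $B_{\ve'}$,
and $R^*B_{\ve'}$ is a multiple of $B_\ve$ by Lemma~\ref{uniq}. Hence
$\ve=\ve'$ and $R$ preserves $V_\ve$. By analyticity the displayed
identity holds on all of $V_\ve$, so $R$ determines $\Phi$ up to sign.
If $\ve<1/3$, the eigenvalues of $B_\ve$ are distinct and $R$ permutes
the coordinate axes. This leaves finitely many possibilities for $\Phi$.

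If $\ve=1/3$, then $\lambda$ is proportional to $(1,-2,1)$ and $R$
preserves the $x_2$-axis. Writing $x_2=\cos r$ and
$x_3+ix_1=e^{i\vartheta}\sin r$, formula \eqref{g} becomes
\begin{gather*}
-y_3+iy_1=3e^{i\vartheta}\sin r\cos2r,\qquad
y_2+iy_4=3e^{2i\vartheta}\sin^2r\cos r,\\
y_5=\big(c(3\cos^2r-2)\big)^{3/2},
\end{gather*}
which is the surface of \cite[Section~6]{BFZ}. The translations in
$\vartheta$ are induced by a circle of linear isometries fixing $y_5$,
and these preserve the unit normal bundle $\hat f_c$.
\end{proof}

\begin{proof}[Proof of (b)]
Let $f:M\to\Q^4_c$ be in $\mathcal M$, with $M$ simply connected, and let
$N$ be a unit normal. The local polar surfaces of Proposition~\ref{gp}
all have the same curvature $K$, which is $0$, $1/3$ or $1/9$ by
Proposition~\ref{tri}. Let $\Sigma$ be the plane or the sphere of
curvature $K$. Near each point of $M$ there is then a submersion to
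$\Sigma$ that pulls back the metric to $\la\d N,\d N\ra$. By the
observation and simple connectivity, these can be adjusted to form a
single submersion $x:M\to\Sigma$. Locally $N=g\circ x$, where $g$ is an
admissible isometric immersion of an open subset of $\Sigma$.

We claim that, after composing $x$ with an isometry of $\Sigma$, there is
a model surface $\bar g$, defined on a set containing $x(M)$, which has
the same net as all these $g$. If $K=1/3$, take the Veronese surface. If
$K=0$, the two orthogonal directions of the net are locally constant on
$M$, hence constant. Rotate them into the coordinate directions and take
the torus. If $K=1/9$, the line $\R B$ given by Proposition~\ref{conic}
is well defined and locally constant on $M$ by Lemma~\ref{uniq}. So we
may assume that $B=B_\ve$ and $x(M)\subset V_\ve$, and take $g_\ve$.

By Lemma~\ref{rig}, near each point $N=\Phi\circ\bar g\circ x$ for a
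unique linear isometry $\Phi$, which is therefore the same on all of $M$.
Changing the signs of $N$ and $\Phi$ if necessary, we may assume that
$\Phi$ preserves $\Q^4_c$. Then $\phi=(x,\Phi^{-1}\circ f)$ maps $M$ into
the domain of the unit normal bundle $h$ of $\bar g$, and
$f=\Phi\circ h\circ\phi$. In particular $\phi$ is a local isometry.
\end{proof}

\begin{proof}[Proof of (c)]
We saw in Example~\ref{ex} that $f_c$ is complete. A local isometry from
a complete manifold to a connected one is a covering, and its target is
complete. By (b), it thus suffices to show that no $\Lambda_\ve$ is
complete.

There is a smooth curve $x:[0,s_0]\to\Sp^2$, with
$x(0)\in\partial V_\ve$ and $x(s)\in V_\ve$ for $s>0$, along which the
differential $\d g_\ve:\R^3\to\E^5$ extends smoothly to $s=0$. For
$\ve>0$, this differential is polynomial in $x$ and $\sqrt{c\Delta}$, and
$0$ is a regular value of $\Delta|_{\Sp^2}$, so we take a curve with
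$c\Delta(x(s))=s^2$. For $\ve=0$, we take an arc of the circle
$x_1=x_2$, along which the last term of \eqref{z} has zero differential.

By \eqref{conf} and continuity, the image of $\d g_\ve$ is a spacelike
$3$-space for every $s\in[0,s_0]$. So there is a smooth curve
$w:[0,s_0]\to\Q^4_c$ orthogonal to these spaces. Then $(x(s),w(s))$,
$0<s\le s_0$, is a curve in $\Lambda_\ve$ that leaves every compact set
as $s\to0$. Its length is that of $w$, which is finite.
\end{proof}

\end{document}
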